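\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Lattice bounds on the phase diagram of the van der Waals hadron resonance gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fits of the van der Waals (VDW) hadron resonance gas to lattice thermodynamics have placed its critical point at $T\approx62$--$65$ MeV and $\mu_B\approx710$ MeV. We replace the fit by inequalities that hold with exact Fermi statistics. If the model reproduces the net baryon repulsion found on the lattice at one temperature $T_0$, it has no phase transition above $T=8T_0/27$, whatever the hadron spectrum. Under mild conditions on the baryon volume and the lightest baryons, it also has none below $\mu_B=m_N-T_0$. Lattice results at $T_0=150$ MeV thus confine the critical point, the whole first order line and every discontinuity of $s/T^3$ and $\eta/s$ to $T<44.5$ MeV and $\mu_B>789$ MeV. The fitted locations are excluded. We also find the best bound on the ratio of the VDW constants that follows from the signs of the first $N$ fugacity coefficients. It falls as $N^{-3/2}$.
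\end{abstract}
\maketitle

\section{Introduction}
Strongly interacting matter passes from hadrons to the Quark-Gluon Plasma through a crossover when the baryon chemical potential ($\mu_B$) vanishes \cite{aoki}. Heavy-ion experiments at RHIC and FAIR are designed to find out whether this crossover ends in a critical point at large $\mu_B$. Functional methods suggest one near $(T,\mu_B)=(107,635)$ MeV \cite{frg}. Lattice extrapolations disfavour $\mu_B<450$ MeV \cite{wb25} and $T>103$ MeV \cite{adam}, and a simulation at $T\simeq108$ MeV finds no unambiguous signal \cite{clarke}. The region of high $\mu_B$ is therefore still explored with models matched to the lattice.

One such model is the van der Waals Hadron Resonance Gas (VDWHRG) \cite{qvdw,vdwhrg}, in which baryons attract with a constant $a$ and exclude a volume $b$. The values $a=329$ MeV\,fm$^3$ and $b=3.42$ fm$^3$, fixed by nuclear matter, give a liquid-gas critical point at $(19.7,908)$ MeV. Samanta and Mohanty \cite{sm} fitted lattice data at $\mu_B=0$ instead. They obtained $a=1250$ MeV\,fm$^3$, $b=5.75$ fm$^3$ and a critical point at $(62.1,708)$ MeV. Sarkar and Ghosh \cite{sg} fitted the lattice pressure and energy density at $\mu_B/T=1$ and $2$ and obtained $b=4.08$ fm$^3$. From the discontinuities of the entropy density $s$ and of the specific shear viscosity $\eta/s$, they estimated that the QCD critical point lies near $(65,715)$ MeV. The influence of the hadron list on such fits has since been examined \cite{extra}, and the constants of Ref.~\cite{sm} remain in use as the lattice-constrained set \cite{mendieta}.

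In this article we determine where the phase transition of the model can lie, for all constants and hadron lists at once. The main result, Eq.~(\ref{main}), excludes both fitted critical points.

The closest earlier work is Ref.~\cite{fourier}. There the first four fugacity coefficients of the Boltzmann VDWHRG were calculated and compared with lattice data, and the nuclear-matter constants were found to miss the third and fourth. That Fermi statistics lowers the classical critical temperature $8a/27b$ is known numerically \cite{qvdw} and perturbatively \cite{fedotkin}. The link between complex branch points and oscillating fugacity coefficients is discussed in Refs.~\cite{cluster,savchuk}. To our knowledge, the exclusion region for the whole transition line, its extension to other interactions, the cumulant inequality (\ref{cumbound}) and the large-order law (\ref{law}) are new.

It should be kept in mind that the VDWHRG contains no quarks. Our bounds concern the critical point of this model, and hence the estimates of the QCD critical point drawn from it. They do not exclude a chiral critical point of different origin.

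\section{Observables}
We set $\mu_S=\mu_Q=0$ unless stated otherwise. The net baryon density has the fugacity expansion
\begin{equation}
\frac{n_B}{T^3}=\sum_{k\ge1}c_k(T)\sinh\frac{k\mu_B}{T}.
\label{fug}
\end{equation}
At imaginary $\mu_B$ this is a Fourier series, so the $c_k$ are measured without a sign problem. The pressure is dominated by the mesons and by $c_1$, which depend on the hadron list. The interaction is isolated by
\begin{equation}
v=-\frac{c_2}{c_1^2T^3},\qquad \rho=\frac{c_1c_3}{c_2^2},
\end{equation}
of which $v$ was introduced in Ref.~\cite{fourier}. The ratio $\chi_4/\chi_2$ of the baryon susceptibilities $\chi_k=\partial^k(p/T^4)/\partial(\mu_B/T)^k$ at $\mu_B=0$ serves a similar purpose \cite{hp,karthein}.

We use the following published lattice results.

(i) On $N_\tau=12$ lattices at $T\ge135$ MeV, $c_2$ is negative, and $v$ is compatible with $1$ fm$^3$ below $190$ MeV \cite{fourier}.

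(ii) Continuum estimates at $145$--$160$ MeV give negative two-baryon coefficients, including the non-strange one. They exceed the ideal Fermi gas values in size by orders of magnitude \cite{bellwied}. Correspondingly, the lattice values of $\chi_4/\chi_2$ lie below unity in this range \cite{bellwied,hotqcd20}.

(iii) The continuum values of $\chi_2$ are $0.0689(15)(18)$ at $145$ MeV and $0.0878(18)(20)$ at $150$ MeV \cite{bollweg}.

(iv) Above the crossover temperature, $c_3>0$ and $c_4<0$ are resolved. Up to about $185$ MeV, all four coefficients agree with those of a purely repulsive gas \cite{fourier}.

The main result needs only the net repulsion established by (i) and (ii), with (iii) fixing the size of a small Fermi correction. We take $T_0=150$ MeV as the reference temperature. It lies inside the range $T\le160$ MeV fitted in Ref.~\cite{sg}.

\section{Hadron Resonance Gas (HRG)}
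\subsection{Ideal model}
Let $d\nu(E)$ be the number of one-baryon states per unit volume, summed over species. We assume only that $E\ge m_N=939$ MeV and that
\begin{equation}
\phi(T)=\int d\nu\,e^{-E/T},\qquad \psi(T)=e^{m_N/T}\phi(T)
\end{equation}
are finite at the temperatures considered. Resonance widths and unobserved states are allowed. The function $\psi$ increases with $T$.

With the Fermi distribution $F$, the baryon density is $n=\int d\nu\,F$, and
\begin{equation}
T\frac{\partial n}{\partial\mu}=\int d\nu\,F(1-F)\le n .
\end{equation}
The free energy density therefore obeys $f_{id}''\ge T/n$, where primes denote $\partial/\partial n$. Hence
\begin{equation}
f_{id}=Tn\left[\ln(n/\phi)-1\right]+\Delta(T,n),
\end{equation}
with $\Delta$ convex in $n$.

Inverting the series $n=\sum_k(-1)^{k-1}\phi(T/k)e^{k\mu/T}$ gives $\Delta=T(\delta n^2+\delta_3n^3/2+\dots)$, where
\begin{equation}
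\delta=\frac{\phi(T/2)}{2\phi(T)^2},\qquad
\delta_3=4\delta^2-\frac{2\phi(T/3)}{3\phi(T)^3}.
\end{equation}
Since $\phi(T/(k+1))\le e^{-m_N/T}\phi(T/k)$, these satisfy
\begin{equation}
0<\delta\le\frac1{2\psi},\qquad \delta_3\ge-\frac{4\delta}{3\psi}.
\label{delta}
\end{equation}

\subsection{van der Waals Hadron Resonance Gas (VDWHRG)}
As in Refs.~\cite{vdwhrg,sg}, mesons, baryons and antibaryons form independent subsystems:
\begin{equation}
p=p_M(T)+p_B(T,\mu_B)+p_B(T,-\mu_B).
\end{equation}
The meson pressure may be any analytic function, so a meson hard core is included. The baryon pressure is $p_B(T,\mu)=\max_n(\mu n-f)$, with
\begin{equation}
f=(1-bn)f_{id}\Big(T,\frac{n}{1-bn}\Big)+U(n).
\end{equation}
The VDW mean field is $U=-an^2$, with $a\ge0$.

We allow, more generally, any analytic and temperature-independent $U$ such that
\begin{equation}
U=-an^2+O(n^3),\qquad U''(n)\ge-2a .
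\label{class}
\end{equation}
In words, the attraction is strongest at zero density. Writing $x=bn$, the Clausius ($c\ge0$), Redlich-Kwong-Soave and Peng-Robinson forms \cite{real} have $-U''/a$ equal to
\[
\frac{2}{(1+cn)^3},\quad\frac{2+x}{(1+x)^2},\quad\frac{2(1+x)}{(1+2x-x^2)^2},
\]
respectively. All three satisfy Eq.~(\ref{class}).

We separate the classical VDW part by writing $f=f_0+W$, where
\begin{align}
f_0&=Tn\Big[\ln\frac{n}{(1-x)\phi}-1\Big]-an^2,\\
W&=(1-x)\,\Delta\Big(T,\frac n{1-x}\Big)+U+an^2 .
\end{align}
Then $W''=\Delta''/(1-x)^3+U''+2a\ge0$, and $W'=0$ at $n=0$. Thus {\it $W$ is convex and non-decreasing in $n$}. This property lets us keep Fermi statistics exactly at all densities.

We shall use the abbreviations
\begin{equation}
\Theta=\frac ab,\quad t=\frac\Theta T,\quad y=\frac x{1-x},\quad g(x)=\frac1{x(1-x)^2}.
\end{equation}
The function $g$ decreases on $(0,1/3)$ and has its minimum, $27/4$, at $x=1/3$.

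\subsection{Fugacity coefficients}
At low density,
\[
f/T=n[\ln(n/\phi)-1]+B_2n^2+B_3n^3/2+\dots,
\]
with
\begin{equation}
B_2=b+\delta-\frac aT,\qquad B_3\ge b^2+2b\delta+\delta_3 .
\label{virial}
\end{equation}
The inequality uses $U'''(0)\ge0$, which follows from Eq.~(\ref{class}). In terms of $z=\phi e^{\mu/T}$,
\[
n=z-2B_2z^2+\big(6B_2^2-\tfrac32B_3\big)z^3+\dots,
\]
and therefore
\begin{equation}
c_1=\frac{2\phi}{T^3},\qquad v=B_2,\qquad \rho=\frac32-\frac{3B_3}{8B_2^2}.
\label{match}
\end{equation}

For all orders we specialise to $U=-an^2$ and Boltzmann statistics. With $\zeta=bz$, the density then solves
\begin{equation}
\zeta=y\,e^{y-2tx},\qquad x=\sum_{k\ge1}(-1)^{k-1}C_k(t)\,\zeta^k .
\label{zeta}
\end{equation}
Thus $c_k$ has the sign of $(-1)^{k-1}C_k$.

Put $w=ye^y$. The Lambert series gives $x=-G(-w)$, where $G(u)=\sum_{k\ge1}k^ku^k/k!$. Let $[u^k]$ denote the coefficient of $u^k$. Lagrange inversion gives
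\begin{align*}
[\zeta^k]x&=\frac1k\,{\rm Res}_{x=0}\,w^{-k}e^{2tkx},\\
[w^k]x^{j+1}&=\frac{j+1}{k}\,{\rm Res}_{x=0}\,w^{-k}x^j .
\end{align*}
Expanding the exponential, we obtain
\begin{equation}
C_k(t)=\sum_{j=0}^{k-1}\frac{(-2tk)^j}{(j+1)!}\,[u^k]\,G(u)^{j+1}.
\label{Ck}
\end{equation}
In agreement with Ref.~\cite{fourier}, $C_1=1$ and
\begin{align}
C_2&=2(1-t),\qquad C_3=6(1-t)^2-\tfrac32,\nonumber\\
C_4&=\tfrac{32}3\big(1-\tfrac{39}8t+6t^2-2t^3\big).
\label{C234}
\end{align}

Identifying these coefficients with the Fourier coefficients presupposes, as in Ref.~\cite{fourier}, that the fugacity series converges at imaginary $\mu_B$. We take this as part of what it means to match the lattice.

Convergence can be checked for Eq.~(\ref{zeta}). On the circle $|x|=1/3$, with $\omega=|1-x|^2$,
\[
\ln|\zeta|=-\ln3-\frac12-\frac{\ln\omega}2+\frac4{9\omega}-t\Big(\frac{10}9-\omega\Big).
\]
For $t=0$ the minimum is at $\omega=16/9$, where $|\zeta|>0.19$. For $t=5/2$ it is at $\omega=8/15$, where $|\zeta|>0.15$. By linearity, $|\zeta|>0.15$ on the circle for all $0\le t\le5/2$. Rouch\'e's theorem then makes $x(\zeta)$ analytic for $|\zeta|\le0.15$. At $150$ MeV, where $\phi\approx0.02$ fm$^{-3}$, this covers $b\lesssim7$ fm$^3$ and $\Theta\le375$ MeV, and so both fitted sets.

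\section{Results}
We first bound $\Theta$ from lattice data at low $\mu_B$. We then show that $\Theta$ confines the phase transition at high $\mu_B$.

\subsection{Low $\mu_B$ and high $T$ region}
{\it Second and third coefficients.} Equations (\ref{virial}) and (\ref{match}) at $T_0$ give
\begin{equation}
\Theta=T_0\Big(1-\frac{v-\delta}{b}\Big).
\label{theta}
\end{equation}
Consequently
\begin{equation}
v(T_0)>\delta(T_0)\quad\Longrightarrow\quad\Theta<T_0 .
\label{two}
\end{equation}
The condition says that $c_2$ is more negative than for an ideal Fermi gas.

At $150$ MeV, $c_1\simeq\chi_2-2c_2$ slightly exceeds $\chi_2$. Input (iii) then gives $\phi>0.018$ fm$^{-3}$ and $\psi>9$ fm$^{-3}$. By Eq.~(\ref{delta}), $\delta<0.06$ fm$^3$ at this and all higher temperatures. The measured $v\approx1$ fm$^3$ is more than ten times larger.

The third coefficient eliminates $b$. Equation (\ref{virial}) gives $b\ge v-\delta$. If $v\ge7/(6\psi)$, for which $0.13$ fm$^3$ suffices, then $b\ge2/(3\psi)$. Equation (\ref{delta}) now gives $2b\delta+\delta_3\ge0$, so that
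\[
b^2\le B_3=v^2(12-8\rho)/3 .
\]
Inserting this in Eq.~(\ref{theta}),
\begin{equation}
\Theta\le T_0\left[1-\Big(1-\frac\delta v\Big)\sqrt{\frac3{12-8\rho}}\,\right].
\label{three}
\end{equation}
For the Boltzmann VDW gas ($\delta=0$) this is an equality, and one measured ratio determines $\Theta$ without a fit. The sign $c_3>0$ alone gives $\Theta<T_0(1+\delta/v)/2$.

{\it A check at real chemical potential.} A weaker bound needs no fugacity series. Consider the Boltzmann VDW gas at $\mu_B=0$, with $x\le1/3$ and $q\equiv b\chi_2T^3/2\le1/3$. We show that
\begin{equation}
\chi_4<\chi_2\quad\Longrightarrow\quad t<\tau(q)\equiv\frac{1-q/4}{(1-q)^4}.
\label{cumbound}
\end{equation}
Let $D=x[g(x)-2t]$ and $D_1=x\,dD/dx$. Equation (\ref{zeta}) gives $\partial/\partial(\mu/T)=(x/D)\,\partial/\partial x$. Applying this once to $x$ gives $q=x/D$. Applying it twice more gives
\begin{equation}
\frac{\chi_4}{\chi_2}=\frac1{D^2}+\frac{3D_1^2}{D^4}+\frac{8x\,[t-\tau(x)]}{D^3}.
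\label{R42}
\end{equation}
Suppose $t\ge\tau(q)$. Since $2\tau(q)\ge(2-q)/(1-q)^2$,
\[
g(x)=\frac1q+2t\ge\frac1q+\frac{2-q}{(1-q)^2}=g(q).
\]
Hence $x\le q$, $0<D\le1$ and $\tau(x)\le t$. Equation (\ref{R42}) then gives $\chi_4\ge\chi_2$, which proves Eq.~(\ref{cumbound}).

At $145$ MeV we take $\chi_2\le0.0722$ from (iii). The result is $\Theta<182$ MeV for $b=4.08$ fm$^3$, and $\Theta<201$ MeV for $b=5.75$ fm$^3$.

{\it All orders.} For the Boltzmann VDW gas, define
\begin{equation}
t_N=\sup\{t\ge0:\ C_k(t)>0\ \text{for all}\ k\le N\}.
\end{equation}
If $c_1,\dots,c_N$ alternate in sign at $T_0$, then $\Theta\le t_NT_0$, and the signs alone imply nothing stronger. Equation (\ref{C234}) gives $t_2=1$ and $t_3=1/2$. Since $C_4$ decreases on $[0,1/2]$, its zero there gives $t_4\simeq0.3134$. We now prove, in four steps, that
\begin{equation}
\lim_{N\to\infty}N^{3/2}t_N=\frac{\sigma_1}{\sqrt2}\approx2.3,
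\label{law}
\end{equation}
where $\sigma_1$ is the smallest positive zero of
\begin{equation}
\Phi(\sigma)=\frac{\sqrt\pi}2\sum_{j\ge0}\frac{(-\sigma)^j}{j!\,\Gamma\big(\frac{j+3}2\big)} .
\end{equation}

First, $t_N\to0$. Otherwise, for some $\epsilon>0$, the nested compact sets $\{t\in[\epsilon,1]:C_k(t)\ge0,\ k\le N\}$ would all be non-empty. Some $t>0$ would then have $C_k(t)\ge0$ for every $k$. By Eq.~(\ref{zeta}), $\xi(u)=\sum_kC_ku^k$ solves
\[
u=\frac\xi{1+\xi}\exp\Big(2t\xi-\frac\xi{1+\xi}\Big).
\]
The right side tends to infinity with $\xi$, and its logarithmic derivative is $2t+1/[\xi(1+\xi)^2]>0$. So $\xi(u)$ is analytic along the whole positive axis and grows like $\ln u$. By Pringsheim's theorem, a series with non-negative coefficients and no positive singularity converges everywhere. This gives $\xi(u)\ge u$ for all $u>0$, a contradiction.

Second, $C_k$ has a scaling limit. By Stirling's formula and the log-convexity of $\Gamma$,
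\[
\frac{k^ke^{-k}}{k!}\le\frac1{\sqrt{2\pi k}}\le\frac{\Gamma(k-\frac12)}{\sqrt{2\pi}\,\Gamma(k)}=[u^k]\frac{u}{\sqrt{2(1-u)}},
\]
and all members are asymptotically equal. Taking $r$-fold convolutions, for $2\le r\le k$,
\[
e^{-k}[u^k]G^r\le\frac{2^{-r/2}\,\Gamma(k-\frac r2)}{\Gamma(\frac r2)\Gamma(k-r+1)}\le\frac{k^{r/2-1}}{2^{r/2}\Gamma(\frac r2)}.
\]
For fixed $r$ these members are again asymptotically equal, because terms of the convolution with a bounded index contribute a fraction $O(k^{-1/2})$. Dominated convergence in Eq.~(\ref{Ck}) therefore gives
\begin{equation}
\frac{C_k\big(\sigma/\sqrt{2k^3}\big)}{C_k(0)}\longrightarrow\Phi(\sigma),
\label{scaling}
\end{equation}
uniformly for bounded $\sigma$.

Third, we locate $\sigma_1$. As a function of $j$, $1/\Gamma(\frac{j+3}2)$ is real, entire and of genus one, with only negative zeros. By Laguerre's theorem \cite{titchmarsh}, all zeros $\sigma_i$ of $\Phi$ are then real and positive. Since $\Phi$ has order $2/3$,
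\[
\Phi=\prod_i\Big(1-\frac\sigma{\sigma_i}\Big)=1-\frac{\sqrt\pi}2\sigma+\frac{\sigma^2}3-\dots
\]
It follows that $\sum_i\sigma_i^{-2}=\pi/4-2/3<0.12$. Hence at most one zero, counted with multiplicity, lies below $4$. Thirteen terms of the alternating series give $\Phi(3.2)=0.0019$ and $\Phi(3.3)=-0.0021$. Thus $\sigma_1$ is simple and lies between $3.2$ and $3.3$.

Fourth, we compare $t_N$ with $\sigma_1$. Take $\sigma<\sigma_1$ and $t=\sigma/\sqrt{2N^3}$. Equation (\ref{scaling}) gives $C_k(t)>0$ for $k_0\le k\le N$, with $k_0$ independent of $N$. For large $N$ the same holds for $k<k_0$, because $C_k(0)>0$. So $t_N\ge\sigma/\sqrt{2N^3}$ for large $N$.

Now take $\sigma\in(\sigma_1,3.3)$. For $t>0$, let $k$ be the least integer with $t\sqrt{2k^3}\ge\sigma$. As $t\to0$ we have $t\sqrt{2k^3}\to\sigma$, so $C_k(t)<0$ for all sufficiently small $t$. For large $N$, every $t$ admitted in the definition of $t_N$ is that small, by the first step. It must therefore have $k>N$, which gives $t_N\le\sigma/\sqrt{2N^3}$. This completes the proof of Eq.~(\ref{law}).

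\subsection{High $\mu_B$ and low $T$ region}
We return to exact Fermi statistics and any mean field obeying Eq.~(\ref{class}). Call a point $(T,\mu)$ regular if $f-\mu n$ has a unique global minimum, with $f''>0$ there. Near a regular point the density and pressure are analytic, by the implicit function theorem. So are $s/T^3$ and the $\eta/s$ of Ref.~\cite{sg}, in which $\eta$ is built from particle fractions and mean thermal momenta. Critical points and first order transitions are not regular.

{\it Temperature.} Since $W''\ge0$,
\begin{equation}
f''\ge b\,[Tg(x)-2\Theta]\ge b\Big(\frac{27}4T-2\Theta\Big).
\label{convex}
\end{equation}
Every point with $T>8\Theta/27$ is therefore regular. Little is lost in this step: for the constants of Ref.~\cite{sm} it gives $T_c\le64.4$ MeV, against the computed $62.1$ MeV.

{\it Chemical potential.} For $0<T\le8\Theta/27$, let $\mu_0(T)$ be the coexistence chemical potential of the classical free energy $f_0$. Take $\mu<\mu_0$. Then $f_0-\mu n$ has a unique global minimum $n_1$ on the gas branch, and $f_0''>0$ on $(0,n_1]$.

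Because $W$ is non-decreasing, $f-\mu n$ is larger at every $n>n_1$ than at $n_1$. Because $W$ is convex, $f''>0$ on $(0,n_1]$. The point is thus regular. Neither Fermi statistics nor a weakening attraction can move a transition below $\mu_0(T)$.

It remains to bound $\mu_0$. Put $h=\mu_0/T+\ln(b\phi)$. The coexisting gas and liquid, with $x=x_g$ and $x=x_l$, share the values of
\begin{equation}
h=\ln y+y-2tx,\qquad bp_B/T=y-tx^2 .
\end{equation}
Eliminating $t$ between the two equalities gives
\begin{equation}
x_g+x_l=\frac{2L}{1+L},\qquad L=\frac{y_l-y_g}{\ln(y_l/y_g)} .
\label{diam}
\end{equation}

We claim that $x_g+x_l<1$. Otherwise $y_*\equiv\sqrt{y_gy_l}\ge1$, and the identity
\[
\frac{2y_*}{1+y_*}-x_g-x_l=\frac{(\sqrt{y_l}-\sqrt{y_g})^2(y_*-1)}{(1+y_g)(1+y_l)(1+y_*)}
\]
together with Eq.~(\ref{diam}) gives $y_*\ge L$. This is impossible, since the logarithmic mean of two distinct numbers exceeds their geometric mean.

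In each phase $d(bp_B/T)=x\,dh+x^2dt$. Along the coexistence line, therefore,
\[
dh/dt=-(x_g+x_l)>-1 .
\]
At the classical critical point, $t=27/8$ and $h=-\ln2-7/4$. Integration gives $h\ge13/8-\ln2-t$, that is,
\begin{equation}
\mu_0(T)\ge m_N-\Theta+T\ln\frac{e^{13/8}}{2b\psi(T)} .
\label{mu0}
\end{equation}

The last term is positive when $b\psi\le2.5$. Two mild conditions ensure this for all $T\le47.5$ MeV:
\begin{equation}
b\le6.25\ {\rm fm}^3,\qquad\psi(47.5\ {\rm MeV})\le0.40\ {\rm fm}^{-3}.
\label{mild}
\end{equation}
The first says that the limiting density $1/b$ is at least the density of nuclear matter, $0.16$ fm$^{-3}$. In the second, nucleons contribute $0.34$ fm$^{-3}$, the $\Lambda$, $\Sigma$ and $\Delta$ add about $4\%$, and heavier baryons add much less.

{\it The allowed region.} Combining Eqs.~(\ref{two}), (\ref{convex}) and (\ref{mu0}) gives the main result. Suppose the model has $v>\delta$ at some $T_0\le160$ MeV. Then each of its critical points and first order transitions at $T>0$ satisfies
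\begin{equation}
\boxed{\ T<\frac8{27}\,T_0,\qquad|\mu_B|>m_N-T_0\ }
\label{main}
\end{equation}
The temperature bound holds for every spectrum and every $b$. The chemical potential bound uses Eq.~(\ref{mild}). Any sharper bound on $\Theta$ may replace $T_0$ in both.

\begin{table}[htb]
\caption{Region allowed for the phase transition, in MeV. The last two rows require the model to hold above the crossover temperature. The last row also assumes $U=-an^2$ and Boltzmann statistics at $T_0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Input & $T_0$ & $\Theta<$ & $T<$ & $\mu_B>$\\ \hline
$v>\delta$ & 160 & 160 & 47.5 & 779\\
$v>\delta$ & 150 & 150 & 44.5 & 789\\
$v=1$ fm$^3$, $b\le6.25$ fm$^3$ & 150 & 128 & 37.8 & 811\\ \hline
$v=1$ fm$^3$, $c_3>0$ & 185 & 99 & 29.1 & 840\\
$c_2,c_4<0<c_3$ & 185 & 58 & 17.2 & 881\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the numbers. Even its weakest row excludes the critical points of Refs.~\cite{sm,sg} in both coordinates.

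The disagreement is one of sign. By Eq.~(\ref{convex}), $T_c=65$ MeV requires $\Theta\ge219$ MeV. With $b=4.08$ fm$^3$, this means $v<-1.8$ fm$^3$ at $150$ MeV. The constants of Ref.~\cite{sm} give $\Theta=217$ MeV and $v<-2.5$ fm$^3$. The lattice value is about $+1$ fm$^3$. Both sets also violate the independent bound (\ref{cumbound}).

\subsection{Other forms of the interaction}
{\it Flavour dependence.} Let the species have densities $n_i$, a common $b$, and a mean field $-\sum a_{ij}n_in_j$ with $a_{\min}\le a_{ij}\le a$. Each Fermi term $(1-x)\Delta_i(T,n_i/(1-x))$ is the perspective of a convex function. It is therefore jointly convex in the densities.

For a variation $e_i$ of the densities, put $V=\sum e_i$ and $A=\sum|e_i|$. The Cauchy-Schwarz inequality gives $\sum e_i^2/n_i\ge A^2/n$. Keeping only the positive products in $\sum(a_{ij}-a_{\min})e_ie_j$ gives
\[
2\sum a_{ij}e_ie_j\le2a_{\min}V^2+(a-a_{\min})(A^2+V^2).
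\]
The term $-Tn\ln(1-x)$ contributes $T[bg(x)-1/n]V^2$. The second variation of $f$ is thus at least
\begin{equation}
(A^2-V^2)\Big[\frac Tn-(a-a_{\min})\Big]+V^2\,[bTg(x)-2a].
\end{equation}
For $T>8a/27b$ this is positive whenever $n(a-a_{\min})<T$. That includes all densities if $a_{\min}\ge19a/27$.

For equal couplings, it follows that the temperature bound holds at all $\mu_S$ and $\mu_Q$, including strangeness-neutral matter. For unequal couplings, suppose the non-strange pairs share the largest one, $a$. Only they contribute to the fugacity coefficient with $B=2$ and $S=0$, so input (ii) and Eq.~(\ref{two}) give $a/b<T_0$. The temperature bound then survives a weakening of the hyperon attraction by up to $29\%$. For weaker couplings still, a critical point above the bound must have $n\ge T/(a-a_{\min})$.

{\it Other repulsions.} Let $f=f_{id}+TR(n)+U(n)$, with $R=bn^2+O(n^3)$ convex and $U$ as in Eq.~(\ref{class}). For Boltzmann statistics this includes the excluded volume forms of Ref.~\cite{real}. Equation (\ref{two}) is unchanged, and $f''\ge T(1/n+R'')-2a$. Hence
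\begin{equation}
T_c<\gamma T_0,\qquad\gamma=\frac{2b}{\inf_n\,(1/n+R'')} .
\end{equation}
For the Carnahan-Starling repulsion the infimum lies at $bn\simeq0.52$, and $\gamma\simeq0.377$. With $T_0=150$ MeV this gives $T_c<57$ MeV.

\section{Discussions and summary}
We have shown that a VDWHRG with the net baryon repulsion seen on the lattice at $150$ MeV can have a phase transition only at $T<44.5$ MeV and $\mu_B>789$ MeV. Outside this region its $s/T^3$ and $\eta/s$ are analytic. The region contains the nuclear liquid-gas critical point. It contains neither of the lattice-fitted critical points, and it lies beyond the value $\mu_B\approx720$ MeV quoted in Ref.~\cite{sg} for the fixed-target programme of RHIC.

A plausible reason for the earlier estimates is visible in the expansion $p_B/T=z(1-vz+\dots)$. A negative $v$ raises the pressure, and so can compensate for states missing from the hadron list. The Fourier coefficients separate these two effects.

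The bounds are one-sided, because the lattice coefficients are compatible with $a=0$. Equations (\ref{three}) and (\ref{law}) show what further data can achieve. In the Boltzmann approximation at $T_0$, establishing $c_3>0$ at $150$ MeV would halve the temperature bound. Alternation up to a large order $N$ would give $T_c\lesssim0.7\,T_0N^{-3/2}$. At present $c_3$ is not resolved at $T\le160$ MeV \cite{bellwied}, so we regard the last two rows of Table~\ref{tab} as conditional.

The inequalities are exact within the stated models. Their numerical values inherit the uncertainties of the published lattice results, which we have not reanalysed. We have not treated temperature-dependent constants, or species-dependent excluded volumes such as those of Ref.~\cite{ddhrg}.

The argument also shows what a hotter critical point would require. With VDW repulsion and an arbitrary temperature-independent $U$, the lattice gives $-U''(0)<2bT_0$. A critical point at density $n_c$ needs $-U''(n_c)\ge27bT_c/4$. The attraction at $n_c$ must therefore exceed its largest allowed zero-density value by a factor of at least $27T_c/8T_0$. This factor is $1.46$ for $T_c=65$ MeV and $2.4$ for $T_c=107$ MeV. In such a gas, a critical point at these temperatures needs an attraction that grows with density, which the VDW equation of state does not have.

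\end{document}
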